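\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\am}{\mathrm{am}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{prop}[The]{Proposition}

\begin{document}
\title{Stability and instability of cnoidal CGL solutions near the NLS limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cnoidal waves of the complex Ginzburg-Landau equation (CGL) close to
its focusing nonlinear Schr\"odinger (NLS) limit, under perturbations that have the
period of the wave. We compute in closed form the first-order displacement of every
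eigenvalue of the linearization. From this we obtain a criterion for nonlinear
stability which is necessary and sufficient away from borderline curves of
parameters. In particular, some of these waves are asymptotically stable. An open
interval of nonlinear loss coefficients gives stable waves exactly when the elliptic
modulus exceeds a threshold $k_1\approx0.83$ and is not the root of $2E=K$.
\end{abstract}

\section{Introduction}

The complex Ginzburg-Landau equation (CGL) describes wave envelopes subject to
dispersion, gain and loss. When gain and loss are weak it takes the form
\begin{equation}\label{CGL}
q_t=\ri\,(q_{xx}+2|q|^2q)+\epsilon\,(rq+q_{xx}-2s|q|^2q),\qquad 0<\epsilon\ll1,
\end{equation}
with $r,s$ real. At $\epsilon=0$ this is the focusing nonlinear Schr\"odinger
equation (NLS). Cruz-Pacheco, Levermore and Luce \cite{Cr,CLL} used Melnikov
arguments to find which periodic NLS waves survive the perturbation. Among them are
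the cnoidal waves, for which $r$ is determined by $s$ and the elliptic modulus $k$.
Our aim is to decide for which $(k,s)$ these CGL waves are stable to perturbations of
their own period.

For NLS the question is well understood. Ivey and Lafortune \cite{IL} proved spectral
stability, and Gustafson, Le Coz and Tsai \cite{GLT} gave another proof for a range
of moduli by exhibiting an eigenvalue of negative Krein signature. Deconinck and
Segal \cite{DS} described the spectra of all elliptic solutions, and Deconinck and
Upsal \cite{DU} treated their orbital stability.

Less is known for $\epsilon>0$. The closest result is again in \cite{IL}, where the
two eigenvalues that leave the origin are followed. This gives two sufficient
conditions for spectral instability, in terms of three unevaluated integrals. When
both conditions fail the question is left open there, because infinitely many other
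eigenvalues start on the imaginary axis. We know of no later work that follows them.
Antonelli and Shakarov \cite{AS} consider decaying cnoidal waves of the linearly
damped NLS within a symmetry class. Periodic states of \eqref{CGL} with $s<0$ have
been studied formally and numerically in \cite{SK,PSKK}.

We obtain two results. The first, Theorem \ref{rates}, is a closed formula for the
first-order displacement of \emph{every} eigenvalue. Two facts make this possible:
the correction to the wave profile cancels from the perturbation formula, and the one
quartic average of AKNS eigenfunctions that is not elementary can be found by
residues. The squared eigenfunctions themselves are standard \cite{IL,DS}, and so is
first-order perturbation of Hamiltonian spectra by dissipation \cite{Mac}.

The second result, Theorem \ref{main}, decides nonlinear stability for all $(k,s)$ off
a few borderline curves. The infinitely many sign conditions reduce to at most four.
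The waves are unstable for $k<k_1$. For each $k>k_1$ other than the root $k_*$ of
$2E=K$, they are asymptotically stable for an interval of values of $s$. The stable
waves with $k<k_*$ occur for the usual sign $s>0$, although their NLS limits have an
eigenvalue of negative Krein signature. At $k_*$ there is an instability of order
$\sqrt\epsilon$. We also show that all waves with $r\ge\pi^2/K^2$ are unstable. This
is the range considered in \cite{IL}, so the case left open there is settled.

In \S\ref{sec:nls} we list the eigenvalues of the linearized NLS and the averages of
its eigenfunctions. In \S\ref{sec:cgl} we construct the CGL wave and control the large
eigenvalues of its linearization. The main theorems are in \S\ref{sec:main}. The
eigenfunctions are computed in Appendix \ref{app:eig}, and the inequalities behind
Theorem \ref{main} are proved in Appendix \ref{app:sign}.

\section{Spectrum of the linearized NLS about a cnoidal wave}\label{sec:nls}

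We follow \cite{BF} for elliptic functions. Thus $K,E$ are the complete integrals of
modulus $k\in(0,1)$, $K',E'$ are those of modulus $k'=\sqrt{1-k^2}$, and
$Z=\Theta'/\Theta$ is Jacobi's zeta function. After scaling, the cnoidal solution of
NLS is $q=\re^{\ri\omega t}U(x)$, where $U=k\cn(x;k)$ has period $T=4K$ and
\[
U''=\omega U-2U^3,\quad U'^2=h+\omega U^2-U^4,\quad
\omega=2k^2-1,\quad h=k^2k'^2=\tfrac14(1-\omega^2).
\]
Let $\av{\cdot}$ be the mean over a period, and put
\[
m=\av{U^2}=\frac EK-k'^2,\qquad p=\av{U'^2},\qquad v=\av{U^4}-m^2,\qquad
\rho=\frac{2E}K-1 .
\]
The numbers $m,p,v$ are positive. The number $\rho$ decreases with $k$ and vanishes
at $k_*=0.9089\ldots$. Integration by parts gives
\begin{equation}\label{mom}
\begin{gathered}
2m=\rho+\omega,\qquad 6p=4h+2\omega m=1+\omega\rho,\qquad 2v=p-\rho m,\\
2\av{U^4}=p+\omega m=4p-2h,\qquad 5\av{U^6}=3hm+4\omega\av{U^4}.
\end{gathered}
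\end{equation}

In terms of the real and imaginary parts of the perturbation, the linearized NLS is
governed by
\[
\cL_0=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
L_-=-\partial_x^2+\omega-2U^2,\qquad L_+=-\partial_x^2+\omega-6U^2 .
\]
All operators act on $T$-periodic $L^2$ functions, with domain $H^2$, and they
preserve parity. We have $L_-U=L_+U'=0$. Since $Z'=U^2-m$, the periodic functions
\[
G=UZ+U',\qquad H=U^3-U'Z+(m-\omega)U
\]
satisfy
\begin{equation}\label{GH}
L_-G=2mU',\qquad L_+H=-6pU .
\end{equation}
Hence $L_-$ annihilates $G+mxU$ and $L_+$ annihilates $3p(xU)'-\omega H$. Neither is
periodic, so $\ker L_-$ and $\ker L_+$ are one-dimensional. From \eqref{mom},
$\av{UU'Z}=-v/2$ and $\av{U^3U'Z}=(m\av{U^4}-\av{U^6})/4$ we find
\begin{equation}\label{GHav}
\av{U'G}=\av{UH}=\tfrac12(h+m^2),\qquad \av{U^2U'G}=\tfrac12mp,\qquad
\av{U^3H}=\tfrac32mp .
\end{equation}

A vector $(f,\ri g)$ is an eigenvector of $\cL_0$ with eigenvalue $\ri\nu$ when
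\begin{equation}\label{fg}
L_-g=\nu f,\qquad L_+f=\nu g .
\end{equation}
One solution, used in \cite{GLT}, is $\nu=1$, $g=1$, $f=\omega-2U^2$. For it,
\begin{equation}\label{av0}
\av{fg}=-\rho,\qquad \av{U^2fg}=-p,\qquad \av{f^2+g^2}=2-4p .
\end{equation}
To describe the others, let $\tau$ be real or imaginary (it is twice the AKNS
spectral parameter) and define
\begin{equation}\label{funcs}
\begin{gathered}
z=\tau^2,\qquad \nu=\sqrt{z^2+2\omega z+1}>0,\qquad
w=\int_0^\tau\frac{\rd\lambda}{\nu(\lambda)},\qquad
\xi=\int_0^\tau\frac{\lambda^2-\rho}{\nu(\lambda)}\,\rd\lambda,\\
\eta=2K'\xi+\frac{2\pi w}{K},\qquad \chi=\frac{2\pi\tau\nu}{K\sinh\eta}.
\end{gathered}
\end{equation}
Note that $\chi$ is real. A subscript $n$ will mean evaluation at the point $\tau_n$
of the next theorem, which is proved in Appendix \ref{app:eig}.

\begin{The}\label{spec}
Let $k\ne k_*$. For each $n\ge2$ the equation $\xi(\tau)=(n-2)\pi/(2K)$ has exactly
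one root $\tau_n$ on the positive real or positive imaginary half-axis. If $k>k_*$
then $-\omega<z_2<\rho<0$. In all other cases $z_n>\max(0,\rho)$.

The spectrum of $\cL_0$ consists of the distinct points $0$, $\pm\ri$ and
$\pm\ri\nu_n$, $n\ge2$. Their algebraic multiplicities are $4$, $1$ and $2$
respectively. For $\nu=\nu_n$, the system \eqref{fg} has an even solution $(f^+,g^+)$
and an odd solution $(f^-,g^-)$ such that, at $\tau=\tau_n$,
\begin{equation}\label{avn}
\begin{aligned}
\av{f^\pm g^\pm}&=\pm2\nu(z-\rho),&
\av{U^2f^\pm g^\pm}&=\pm2\nu(mz-p)-\tfrac13\nu\chi,\\
\av{(g^\pm)^2}&=2\chi\pm2(\nu^2-4mz),&
\av{(f^\pm)^2}&=\tfrac23\chi\pm2(\nu^2-4p).
\end{aligned}
\end{equation}
These solutions are real if $z_n<0$. If $z_n>0$, then $0<\chi_n\le\nu_n^2-4mz_n$.
\end{The}

The location of the spectrum is known \cite{IL,DS,DU}. What we need in addition are
the exact multiplicities and the averages \eqref{avn}.

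\section{The dissipative setting}\label{sec:cgl}

\subsection{Cnoidal solutions of CGL}

From now on $\sigma=1+s$, and $r$ is given by the persistence condition
\begin{equation}\label{req}
r=\frac{p+2s\av{U^4}}m=\frac{\sigma p}m+s\omega .
\end{equation}
We also set
\begin{equation}\label{g0}
\begin{gathered}
\Lambda=\frac{hv}{m^2p},\qquad C=\frac{4mp}{h+m^2},\\
\gamma_\tr=C(\sigma\Lambda-1),\qquad \gamma_\am=C\bigl(3-\sigma(4-\Lambda)\bigr).
\end{gathered}
\end{equation}
The last two numbers will be the growth rates of the translation and amplitude modes.
By \eqref{mom},
\begin{equation}\label{rC}
4\av{U^4}/m=C(2+\Lambda),\qquad 2(r+\omega)=\sigma C(2+\Lambda).
\end{equation}

Persistence under a transversality condition goes back to \cite{Cr,CLL}. We prove the
version we need. It does not require the restriction $r\ge\pi^2/K^2$ imposed in
\cite{IL}.

\begin{prop}\label{exist}
If $\gamma_\am\neq0$, then for small $\epsilon$ equation \eqref{CGL} has a solution
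$\re^{\ri\omega_\epsilon t}U_\epsilon(x)$, with $U_\epsilon$ even and $T$-periodic,
such that
\[
U_\epsilon=U+\ri\epsilon V+O(\epsilon^2),\qquad \omega_\epsilon=\omega+O(\epsilon^2),
\qquad V\text{ real}.
\]
It is locally unique up to a phase, and it is analytic in $\epsilon$ and (after
rescaling the period) in $k$.
\end{prop}

\begin{proof}
Put $q=\re^{\ri\Omega t}u$, so that \eqref{CGL} becomes
$u_t=\mathcal F(u,\Omega,\epsilon)$. We first solve
\[
\mathcal F(u,\Omega,\epsilon)=\mu u,\qquad \av{U\Imag u}=0
\]
for an even $u\in H^2$ and a real $\mu$. The derivative at $u=U$, $\mu=0$,
$\Omega=\omega$, $\epsilon=0$ is
$(u_1,u_2,\mu)\mapsto(L_-u_2-\mu U,\,-L_+u_1,\,\av{Uu_2})$, which is invertible on
even functions. So there is a locally unique analytic solution
$(u,\mu)(\Omega,\epsilon)$. Since
$\overline{\mathcal F(u,\Omega,\epsilon)}=-\mathcal F(\bar u,\Omega,-\epsilon)$,
uniqueness gives $u(\Omega,-\epsilon)=\overline{u(\Omega,\epsilon)}$.

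Multiplying the equation by $\bar u$ and averaging the real part, we get
$\mu=\epsilon M$, where $M=r-\av{|u'|^2+2s|u|^4}/\av{|u|^2}$ is even in $\epsilon$.
For $\epsilon=0$ the function $u$ is a real NLS profile, and
$M=r+\Omega-2\sigma\av{u^4}/\av{u^2}$. At $(\omega,0)$ we have $M=0$ by \eqref{req},
and $\partial_\Omega u=H/(6p)$ by \eqref{GH}. Then \eqref{GHav} and \eqref{rC} give
$\partial_\Omega M=\gamma_\am/(3C)\ne0$. Thus $M=0$ determines
$\Omega=\omega_\epsilon$ as an even function of $\epsilon$.
\end{proof}

\subsection{The linearized CGL}

Let $\cL_\epsilon$ be the linearization of
$\mathcal F(\cdot,\omega_\epsilon,\epsilon)$ at $U_\epsilon$. It has compact resolvent
and the fixed domain $H^2\times H^2$, so analytic perturbation theory applies to any
finite part of its spectrum \cite[Ch.~VII]{Kato}. We have
$\cL_\epsilon=\cL_0+\epsilon\operatorname{diag}(A_+,A_-)+O(\epsilon^2)$, with
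\[
A_+=r+\omega-L_+-6\sigma U^2-4UV,\qquad A_-=r+\omega-L_--2\sigma U^2+4UV .
\]
The correction $V$ drops out of the only combination we shall meet:
\begin{equation}\label{key}
\av{gA_+f+fA_-g}=2(r+\omega)\av{fg}-\av{gL_+f+fL_-g}-8\sigma\av{U^2fg}.
\end{equation}
Large eigenvalues need a separate estimate, uniform in $\epsilon$.

\begin{prop}\label{high}
There is a constant $c$ such that, for all small $\epsilon>0$, every eigenvalue $\ell$
of $\cL_\epsilon$ has $\Real\ell\le c$, and every eigenvalue with $|\Imag\ell|>4c$ has
$\Real\ell\le\epsilon(4c-|\Imag\ell|)$.
\end{prop}

\begin{proof}
In the complex coordinates $w_{1,2}=u_1\pm\ri u_2$ the eigenvalue problem is
\[
\ell w_1=(\epsilon+\ri)w_1''+\alpha w_1+\beta w_2,\qquad
\ell w_2=(\epsilon-\ri)w_2''+\bar\alpha w_2+\bar\beta w_1,
\]
where $\alpha=-\ri\omega_\epsilon+\epsilon r+4(\ri-\epsilon s)|U_\epsilon|^2$ and
$\beta=2(\ri-\epsilon s)U_\epsilon^2$. Choose $c$ with $|\alpha|+|\beta|\le c$ and
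$|\Real\alpha|\le c\epsilon$. Normalize $\|w_1\|^2+\|w_2\|^2=1$ and take the inner
products of the equations with $w_1$ and $w_2$. The sum of the real parts gives
$\Real\ell\le c$.

By conjugation we may assume $N=\Imag\ell>4c$. The imaginary parts give
\[
N\|w_1\|^2+\|w_1'\|^2\le c,\qquad \|w_2'\|^2\ge N\|w_2\|^2-c\ge N-2c .
\]
In the difference of the real parts the terms with $\beta$ cancel, so
\[
(\|w_2\|^2-\|w_1\|^2)\Real\ell\le\epsilon\,(\|w_1'\|^2-\|w_2'\|^2+c)\le\epsilon(4c-N).
\]
The factor on the left lies in $[\frac12,1]$, and the claim follows.
\end{proof}

\section{Motion of the eigenvalues}\label{sec:main}

\subsection{The case $k\ne k_*$}

\begin{The}\label{rates}
Let $k\ne k_*$ and $\gamma_\am\ne0$. The eigenvalues of $\cL_0$ continue to the
following eigenvalues of $\cL_\epsilon$ and their conjugates: $0$ (twice) and, each up
to $O(\epsilon^2)$,
\[
\epsilon\gamma_\tr,\qquad \epsilon\gamma_\am,\qquad \ri+\epsilon\gamma_0,\qquad
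\ri\nu_n+\epsilon\gamma_n^\pm\quad(n\ge2).
\]
Here $\gamma_\tr,\gamma_\am$ are given by \eqref{g0}, and
\begin{equation}\label{gn}
\gamma_0=r-\frac{4sp}\rho,\qquad
\gamma_n^\pm=r-z_n+\frac{\frac23s\,(6p\pm\chi_n)-4\sigma mz_n}{z_n-\rho}.
\end{equation}
All these rates are real, and they are affine functions of $s$.
\end{The}

\begin{proof}
We treat even and odd functions separately. In each class the generalized kernel of
$\cL_0$ is spanned by $(f,0)$ and $(0,g)$, where $(f,g)=(U',G)$ in the odd class and
$(f,g)=(H,U)$ in the even class. That of the transpose is spanned by $(g,0)$ and
$(0,f)$. The sum of the two small eigenvalues of $\cL_\epsilon$ is therefore
\[
\epsilon\,\av{gA_+f+fA_-g}/\av{fg}+O(\epsilon^2).
\]
One of the two is zero, because $U_\epsilon'$ and $\ri U_\epsilon$ lie in the kernel.
By \eqref{GH}, \eqref{GHav} and \eqref{key}, the coefficient of $\epsilon$ is
$2(r+\omega)-C(1+2\sigma)$ in the odd class and $2(r+\omega)+C(3-6\sigma)$ in the even
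class. By \eqref{rC} these are $\gamma_\tr$ and $\gamma_\am$.

A nonzero eigenvalue $\ri\nu$ is simple within its class. Its eigenvector is
$(f,\ri g)$, and the eigenvector of the transpose is $(g,-\ri f)$. So its derivative
in $\epsilon$ is
\begin{equation}\label{quot}
\frac{\av{gA_+f+fA_-g}}{2\av{fg}}
=r+\omega-\frac{\nu\av{f^2+g^2}+8\sigma\av{U^2fg}}{2\av{fg}} .
\end{equation}
Substituting \eqref{av0} gives $\gamma_0$. Substituting \eqref{avn} gives
\[
r+\omega-\frac{\nu^2-2mz-2p+4\sigma(mz-p)\mp\frac23s\chi}{z-\rho}.
\]
This equals $\gamma_n^\pm$, since $\nu^2-2mz-2p=(z+\omega)(z-\rho)+4p$ by \eqref{mom}.
\end{proof}

The two instability conditions of \cite{IL} concern the eigenvalues
$\epsilon\gamma_\tr$ and $\epsilon\gamma_\am$. In our notation they read
$\sigma\Lambda>1$ and $\sigma(4-\Lambda)<3$.

\subsection{The case $k=k_*$}

As $k\to k_*$ the eigenvalue $\ri\nu_2$ collides with $\ri$.

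\begin{prop}\label{star}
Let $k=k_*$, $s\ne0$ and $\gamma_\am\ne0$. Then $\cL_\epsilon$ has an eigenvalue with
real part $\sqrt{\omega|s|\epsilon}+O(\epsilon)$.
\end{prop}

\begin{proof}
Fix $s$ and let $k$ vary near $k_*$, with the period rescaled to a constant. By
Theorem \ref{spec} and the continuity of spectral projections, the even part of
$\cL_\epsilon$ has exactly two eigenvalues $\ell_1,\ell_2$ near $\ri$. Both
$\ell_1+\ell_2$ and $D=(\ell_1-\ell_2)^2$ are analytic in $(\epsilon,k)$.

Since $\xi/\tau=-\rho+z/3+O(z^2+|\rho z|)$, we have $z_2\sim3\rho$ as $k\to k_*$.
Hence $\nu_2-1\sim3\omega\rho$ and $\chi_2\to1$. As $6p\to1$, \eqref{gn} gives
$\gamma_2^+-\gamma_0\sim4s/(3\rho)$. Thus $D(0,k_*)=0$ and
\[
\partial_\epsilon D(0,k_*)=\lim_{k\to k_*}2\ri(\nu_2-1)(\gamma_2^+-\gamma_0)=8\ri\omega s .
\]
At $k=k_*$ it follows that $\ell_{1,2}=\ri\pm\sqrt{2\ri\omega s\epsilon}+O(\epsilon)$.
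\end{proof}

\subsection{The stability criterion}

We work with $T$-periodic $H^1$ solutions of
$u_t=\mathcal F(u,\omega_\epsilon,\epsilon)$. The orbit
$\mathcal O=\{\re^{\ri\phi}U_\epsilon(\cdot-x_0)\}$ is a two-torus of equilibria. We
call the wave \emph{unstable} if $\mathcal O$ is not Lyapunov stable. We call it
\emph{asymptotically stable} if $\mathcal O$ is Lyapunov stable and every solution
starting near $\mathcal O$ converges exponentially to a point of $\mathcal O$.

The rates $\gamma_\tr$, $\gamma_\am$, $\gamma_0$ vanish at the values of $s$ given by
\begin{equation}\label{thr}
\begin{gathered}
s_\tr=\frac1\Lambda-1,\qquad s_\am=-\frac{1-\Lambda}{4-\Lambda},\\
\frac1{s_0}=\frac2\rho\Bigl(m+\frac{\omega v}p\Bigr)
=1+\frac\omega\rho\Bigl(1+\frac{2v}p\Bigr),
\end{gathered}
\end{equation}
and $\gamma_0=(p/m)(1-s/s_0)$.

\begin{The}\label{main}
The equation $s_0=s_\tr$ has exactly one root $k_1$ in $(0,k_*)$, and
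$k_1>1/\sqrt2$. Define
\[
I(k)=\begin{cases}
\emptyset,&k\le k_1\ \text{ or }\ k=k_*,\\
\{s:\ s_0<s<s_\tr,\ \gamma_2^+<0\},&k_1<k<k_*,\\
\{s:\ s_\am<s<s_0,\ \gamma_2^+<0,\ \gamma_3^-<0\},&k_*<k<1.
\end{cases}
\]
\begin{enumerate}
\item[(a)] $I(k)$ is a nonempty open subinterval of $(0,\frac12)$ for every
$k\in(k_1,k_*)$, and of $(-\frac14,0)$ for every $k\in(k_*,1)$.
\item[(b)] If $s\in I(k)$, the wave $U_\epsilon$ exists and is asymptotically stable
for all sufficiently small $\epsilon>0$.
\item[(c)] Suppose that $\gamma_\am\ne0$, that $s\notin\overline{I(k)}$, and that
$(k,s)$ is neither $(k_1,s_0(k_1))$ nor $(k_*,0)$. Then the wave is spectrally and
nonlinearly unstable for all sufficiently small $\epsilon>0$.
\item[(d)] Part (c) applies whenever $\gamma_\am\ne0$ and $r\ge\pi^2/K^2$.
\end{enumerate}
\end{The}

\begin{proof}
The assertion about $k_1$ is Proposition \ref{k1}. Propositions \ref{below} and
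\ref{above} prove (a), and show that all the rates of Theorem \ref{rates} are negative
for $s\in I(k)$.

(b) By Proposition \ref{high}, the eigenvalues with $\Real\ell\ge0$ lie in a bounded
set independent of $\epsilon$. Only finitely many of the branches in Theorem
\ref{rates} can meet this set. So for small $\epsilon$ the eigenvalue $0$ is
semisimple, its eigenspace is the tangent space of $\mathcal O$, and the rest of the
spectrum has negative real part. For a parabolic equation, these conditions on a
manifold of equilibria imply stability and exponential convergence of nearby solutions
to points of the manifold \cite[Theorem 2.1]{PSZ}.

(c) If $k\le k_1$, then $s_0>0$ and $s_\tr\le s_0$, with equality only at $k_1$. So
either $s<s_0$ and $\gamma_0>0$, or $s>s_\tr$ and $\gamma_\tr>0$. If $k=k_*$, we use
Proposition \ref{star}. For the other $k$, the set $I(k)$ is nonempty and is defined
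by the negativity of finitely many rates, each affine in $s$. Outside its closure one
of them is positive.

In all cases $\cL_\epsilon$ has an eigenvalue with positive real part, and there are
finitely many of these. The parabolic equation then has a nonconstant solution on
$(-\infty,0]$ that tends to $U_\epsilon$ as $t\to-\infty$ \cite[Theorem 9.1.3]{Lun}.
At some time this solution is not an equilibrium, so it is at a positive distance from
the compact set $\mathcal O$. Hence $\mathcal O$ is not stable.

(d) This follows from Proposition \ref{rbound}.
\end{proof}

Tables of $K$ and $E$ give $k_1\approx0.83$. They also give
$s_\tr(0.949)\approx0.82$, which agrees with the point $(0.949,0.824)$ reported in
\cite{IL} on the boundary of the instability region. Neither value is used in the
proofs. We make no claim on the boundary of the stable region or on the degenerate
curve $\gamma_\am=0$, and the admissible size of $\epsilon$ depends on $(k,s)$.

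\appendix

\section{Eigenfunctions of the linearized NLS}\label{app:eig}

This appendix proves Theorem \ref{spec}. The functions below are the squared AKNS
eigenfunctions of \cite{IL,DS}, written in Hermite's form for the Lam\'e equation
\cite{WW}. We verify their properties directly.

\subsection{Bloch solutions}

The differential equations for $\sn,\cn,\dn$ show that at the argument $2\ri w$ they
take the values $2\ri\tau/(1-z)$, $(1+z)/(1-z)$ and $\nu/(1-z)$. Since
$Z'=\dn^2-E/K$, differentiation then gives
\begin{equation}\label{xi}
\xi=\frac{\tau\nu}{z-1}-\ri Z(2\ri w).
\end{equation}
The first pole gives $w(1)=K'/2$, and the substitution $\lambda\mapsto1/\lambda$ gives
$w(+\infty)=K'$. As $Z(2\ri K')=-\ri\pi/K$, we obtain
\begin{equation}\label{asym}
\xi=\tau-\pi/K+o(1),\qquad \tau\to+\infty .
\end{equation}

For $\tau\ne0$ define
\[
g(x)=(1-z)\frac{\Theta(0)\,\Theta(x-2\ri w)}{\Theta(2\ri w)\,\Theta(x)}\,\re^{\ri\xi x},
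\qquad f=-\frac\ri\tau\,g' .
\]
The singularity at $z=1$ is removable. Write $\check g(x)=g(-x)$ and
$\check f(x)=f(-x)$, and let
\[
B=z+\omega-2U^2,\qquad R=\nu^2-4zU^2=B^2+4U'^2 .
\]
We use the addition formulas
\begin{gather*}
\Theta(0)^2\Theta(x+a)\Theta(x-a)=\Theta(x)^2\Theta(a)^2(1-k^2\sn^2a\sn^2x),\\
Z(x+a)=Z(x)+Z(a)-k^2\sn a\sn x\sn(x+a)
\end{gather*}
with $a=-2\ri w$. Together with \eqref{xi} they give
\begin{equation}\label{logd}
g\check g=R,\qquad \varphi:=\frac{g'}g=\frac{R'}{2R}+\frac{\ri\tau\nu B}R .
\end{equation}

\begin{prop}
The pair $(f,g)$ solves \eqref{fg}, and
\begin{equation}\label{prod}
g\check g=\nu^2-4zU^2,\qquad f\check f=\nu^2-4U'^2,\qquad
f\check g+\check fg=2\nu B .
\end{equation}
\end{prop}

\begin{proof}
The two expressions for $R$ imply
\begin{equation}\label{Rid}
R'=2zB',\qquad \tfrac14R'^2+z\nu^2B^2=zR(\nu^2-4U'^2).
\end{equation}
With \eqref{logd} this gives \eqref{prod}. The equation $L_-g=\nu f$ says that
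$\varphi'+\varphi^2-\ri\nu\varphi/\tau=\omega-2U^2$. On the left, the terms odd in
$\nu$ cancel by the first identity in \eqref{Rid}. By the second, the rest equal
\[
\bigl[\tfrac12R''-z(\nu^2-4U'^2)+\nu^2B\bigr]/R=\omega-2U^2 .
\]
Now differentiate $L_-g=\nu f$ and eliminate $g''$. The result is
\[
zL_+g'=Rg'-\tfrac12R'g-\ri\tau\nu(\omega-2U^2)g=\ri\tau\nu zg,
\]
which is $L_+f=\nu g$.
\end{proof}

\subsection{The averages}

\begin{prop}
If $2K\xi\in\pi\mathbb Z$, then $g$ is $T$-periodic and
\begin{equation}\label{cross}
\av{fg}=0,\qquad \av{g^2}=\chi,\qquad \av{f^2}=\chi/3,\qquad \av{U^2fg}=-\nu\chi/6 .
\end{equation}
\end{prop}

\begin{proof}
Periodicity holds because $\Theta$ has period $2K$. The products $fg$ and $fg''$ are
derivatives of periodic functions, so they have mean zero. Hence
\[
\nu\av{f^2}=\av{fL_-g}=-2\av{U^2fg},\qquad \nu\av{g^2}=\av{fL_+g}=-6\av{U^2fg},
\]
and it remains to find $\av{g^2}$.

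The function $g^2$ is meromorphic with period $2K$. The quasi-periodicity of $\Theta$
gives $g(x+2\ri K')=\re^{-\eta}g(x)$. In the rectangle with vertices $\pm K$ and
$\pm K+2\ri K'$ the only pole is at $\ri K'$. With $\zeta=x-\ri K'$ we have
$U^2=-\zeta^{-2}+O(1)$, so \eqref{logd} gives
\[
g=\frac A\zeta\Bigl(1+\frac{\ri\nu}{2\tau}\zeta+O(\zeta^2)\Bigr),\qquad
\check g=\re^{\eta}g(\ri K'-\zeta)=-\frac{\re^\eta A}\zeta+O(1)
\]
for some constant $A$. From $g\check g=R$ we get $A^2=-4z\re^{-\eta}$. The residue of
$g^2$ is therefore $-4\ri\tau\nu\re^{-\eta}$. Integrating around the rectangle gives
$2K(1-\re^{-2\eta})\av{g^2}=8\pi\tau\nu\re^{-\eta}$, that is, $\av{g^2}=\chi$.
\end{proof}

Set $f^\pm=f\pm\check f$ and $g^\pm=g\pm\check g$. Then \eqref{avn} follows from
\eqref{prod} and \eqref{cross}. For imaginary $\tau$ these functions are real. For
$\tau>0$ with $\xi\ge0$ we have $\eta>0$ and $\check g=\bar g$, so
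$0<\chi\le\av{|g|^2}=\nu^2-4mz$.

\subsection{Counting the eigenvalues}

Suppose $\rho>0$. On the positive real axis $\xi$ decreases until $z=\rho$ and then
increases to infinity. On the imaginary axis it is imaginary, and vanishes only at
$0$. So each $\tau_n$ exists, is unique, and has $z_n>\rho$. If $\omega<0$, then also
$z_2>-2\omega$. Indeed $\rho>-\omega$, so the value of $\xi$ at $z=-2\omega$ is less
than
\[
\int_0^{-2\omega}\frac{z+\omega}{\nu}\,\frac{\rd z}{2\sqrt z}.
\]
This is negative because $(z+\omega)/\nu$ is odd about $z=-\omega$. Since
$\nu^2=1+z(z+2\omega)$, we conclude that $1<\nu_2<\nu_3<\cdots$.

Suppose $\rho<0$, so that $\omega>0$. Now $\xi$ increases on the positive real axis,
which gives $\tau_n$ for $n\ge3$. On the imaginary axis, $\xi/\tau>0$ for
$\rho\le z<0$, and $\xi/\ri$ is monotone for $z<\rho$. There $R>0$, and averaging
\eqref{logd} gives $\xi/\tau=\nu\av{B/R}$, which is negative at $z=-\omega$. So
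$\tau_2$ exists, is unique, and has $-\omega<z_2<\rho$. Thus
$0<\nu_2<1<\nu_3<\cdots$.

Finally, $\cL_0$ is a bounded perturbation of a skew-adjoint operator with eigenvalues
$\pm\ri(n\pi/2K)^2$, $n\in\mathbb Z$. On the circle $|\ell|=((N+\frac12)\pi/2K)^2$ the
resolvent of that operator has norm $O(1/N)$. So for large $N$ the operator $\cL_0$
has exactly $4N+2$ eigenvalues inside the circle, counted with algebraic multiplicity.
By \eqref{asym}, the points $\pm\ri\nu_2,\dots,\pm\ri\nu_N$ are inside. They account
for at least $4(N-1)$, since $\av{f^\pm g^\pm}\ne0$. The points $\pm\ri$ account for
at least $2$, and the origin for at least $4$ by \eqref{GH}. These numbers add up to
$4N+2$, which completes the proof of Theorem \ref{spec}.

\section{Signs of the growth rates}\label{app:sign}

Put $d=E/K=(1+\rho)/2$. The classical inequality $d>k'$ and \eqref{mom} give
\begin{equation}\label{crude}
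m>k'(1-k'),\qquad p/m<(1+2k')/3 .
\end{equation}
A dot denotes the derivative with respect to $\omega$. The formulas for the
derivatives of $K$ and $E$ give
\begin{equation}\label{dots}
\dot h=-\frac\omega2,\quad \dot m=\frac{h-m^2}{4h},\quad
\dot p=\frac{2p(m-\omega)+\omega v}{4h},\quad \dot v=\frac{m(p-v)}{2h}.
\end{equation}
Let $X=h/m^2$ and, for $\omega>0$, let $j=h/(\omega m)$. Then
\[
\frac{\dot X}X=-\frac{h+\omega m-m^2}{2hm}=-\frac{(k^2-m)(k'^2+m)}{2hm}<0 .
\]
Since $\dot\rho=-\frac12(1+1/X)$, the function $\rho$ is concave in $\omega$.

The only special value we use is $k_*=0.9089\ldots$. There $m=\omega/2$ and $v=p/2$,
and
\begin{equation}\label{starvals}
0.652<\omega_*<0.653,\quad 0.41<k_*'<0.42,\quad
\tfrac23<j_*=\Lambda_*=\tfrac12X_*<0.68 .
\end{equation}

\subsection{Moduli below $k_*$}

\begin{prop}\label{k1}
We have $s_0>0$ on $(0,k_*)$. There is $k_1\in(1/\sqrt2,k_*)$ such that $s_\tr<s_0$
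for $k<k_1$, and $s_0<s_\tr<\frac12$ for $k_1<k<k_*$.
\end{prop}

\begin{proof}
From \eqref{dots},
\begin{equation}\label{sode}
\frac{\dot s_\tr}{1+s_\tr}=\frac m{2h}\Bigl(1+\frac{\omega v}{2mp}-Xs_\tr\Bigr).
\end{equation}
As $k\to0$ we have $m\sim p\sim k^2/2$ and $v\sim k^4/8$, so $s_\tr\to0$. Let $X_0$ be
the value of $X$ at $\omega=0$. There $3v=h-3m^2$, so $X_0>3$. For $\omega<0$ the
right side of \eqref{sode} is negative whenever $s_\tr\ge1/X_0$. Hence
$s_\tr\le1/X_0<\frac13$ for $\omega\le0$.

In the same range $|\omega|<k'^2$. Since $v\le m(k^2-m)$ and
$p=k^2\av{\sn^2\dn^2}\ge k'^2(k^2-m)$, we get $|\omega|v<mp$. The two forms of $1/s_0$
in \eqref{thr} then show that $0<1/s_0\le1$. So $s_\tr<s_0$ for $\omega\le0$.

Now let $0\le\omega\le\omega_*$. At a point where $Xs_\tr=1$ we have $X+1=p/v$, and
the derivative of $Xs_\tr$ equals
\[
-\frac\omega{4h}-\frac{h-m^2}{2hm}.
\]
This is negative because $X\ge X_*>1$. So $Xs_\tr\le1$ throughout. By \eqref{sode},
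$s_\tr$ increases, and its final value is $1/j_*-1\in(0,\frac12)$. On the other hand
$p\ge2v$, so
\[
\frac{\dot v}v-\frac{\dot p}p
=\frac1{2h}\Bigl[m\Bigl(\frac pv-2\Bigr)+\omega\Bigl(1-\frac v{2p}\Bigr)\Bigr]\ge0 .
\]
By \eqref{thr}, $s_0$ decreases strictly from $1$ to $0$. The two graphs therefore
cross exactly once.
\end{proof}

\begin{prop}\label{below}
Let $k_1<k<k_*$. For $s_0<s<s_\tr$ all the rates other than $\gamma_2^+$ are negative.
Moreover $\gamma_2^+<0$ at $s=s_0$.
\end{prop}

\begin{proof}
The rates $\gamma_0$ and $\gamma_\tr$ are negative by the choice of $s$. Also
$\gamma_\am<0$, because $\Lambda<1<\sigma$. Since $s>0$ and $\chi_n>0$, we have
$\gamma_n^-<\gamma_n^+$. By Theorem \ref{spec},
\begin{equation}\label{chib}
\chi_n\le z_n^2-2\rho z_n+1 .
\end{equation}

Let $n\ge3$ and $z=z_n$. Since $\nu\ge1$ on the real axis,
$\frac13(z-\rho)^{3/2}\ge\xi\ge\pi/(2K)>d>\frac12$. So $z-\rho>1$. At $s=0$ we get
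$\gamma_n^+<p/m-z<0$. At $s=\frac12$, \eqref{crude} gives
\begin{equation}\label{rhalf}
r<1+k'(1-k')\le\tfrac54,
\end{equation}
and \eqref{chib} gives
\[
\gamma_n^+<r-6m-z+\frac{z-\rho}3+\frac2{3(z-\rho)}<r-6m<1-5k'(1-k').
\]
This is negative because $0.41<k'<0.71$. Being affine in $s$, the rate $\gamma_n^+$ is
negative on all of $[0,\frac12]$.

Now let $z=z_2$ and $s=s_0<\frac12$. The weight $1/\nu$ decreases along the positive
real axis and $\int_0^{\sqrt{3\rho}}(\lambda^2-\rho)\,\rd\lambda=0$, so $z\ge3\rho$.
Since $4sp=r\rho$,
\[
\frac{z-\rho}z\,\gamma_2^+=r-4\sigma m-(z-\rho)+\frac{2s\chi_2}{3z}.
\]
As $6p>1$ we have $\frac23s<r\rho$. By \eqref{chib} the last term is then at most
$\frac13(z-2\rho)+\frac13r$. Using $r/\sigma\le p/m+\omega/3$ and $\sigma\le\frac32$,
we bound the right side by
\[
\tfrac43r-4\sigma m-\tfrac53\rho\le
\tfrac43\sigma\Bigl[\frac{1+\omega\rho}{3(\omega+\rho)}-\tfrac76(\omega+2\rho)\Bigr].
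\]
This is negative if $7\omega^2+19\omega\rho+14\rho^2>2$. The function $\rho$ is
concave, exceeds $\sqrt2-1>\frac25$ at $\omega=0$, and vanishes at
$\omega_*>\frac58$. Hence $\frac85\omega+\frac52\rho>1$, and squaring gives the
required inequality.
\end{proof}

\subsection{Moduli above $k_*$}

Here $\rho<0$. Put $y=|\rho|/m$, so that $\omega=(2+y)m$. By \eqref{dots},
\[
\omega\,\frac{\rd j}{\rd\omega}=-\frac{3+2y+6j+jy}4,\qquad
\omega\dot y=\frac{(2+y)(1+2j-jy)}{4j}.
\]
The derivative of $\log j+\frac32y$ is thus $-y(1+2j+3jy)/(8j\omega)\le0$. With
\eqref{starvals} we obtain
\begin{equation}\label{jy}
j<0.68\,\re^{-3y/2},\qquad 4jy<1-j,\qquad jy(17+6y)<4 .
\end{equation}
The last two follow from the first, because the maxima of $(1+4y)\re^{-3y/2}$,
$y\re^{-3y/2}$ and $y^2\re^{-3y/2}$ are less than $1.43$, $0.246$ and $0.241$.

Let $\theta=y(2+j)/(1+2j)\le2y$. In these variables
\begin{equation}\label{jform}
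\Lambda=j(1+\theta),\qquad r=\frac\omega3\bigl(1+2j+s(4+2j)\bigr),\qquad
-\frac1{s_0}=1+\frac4y+\frac3{1+2j}.
\end{equation}
By \eqref{jy} we have $0<\Lambda<1$, $-\frac14<s_\am<0$ and $p/m<\omega$.

\begin{prop}\label{mono}
For $k>k_*$ the function $\chi$ decreases on $\tau>0$, and $\chi(0^+)<6p$.
\end{prop}

\begin{proof}
Let $\rho'=2E'/K'-1$, so that $\omega<2k-1<\rho'<1$. Legendre's relation reads
$\rho+\rho'=\pi/(KK')$. It gives
\[
\eta_\tau=2K'(z+\rho')/\nu,\qquad \chi(0^+)=1+\rho/\rho'<1+\omega\rho=6p .
\]
Since $\nu\le1+z$, we have $\eta_\tau\ge b:=2K'\rho'>0.8\pi>\sqrt6$. By the monotone
form of l'H\^opital's rule, it is enough to show that
\[
\Psi=\frac{(\sinh\eta)_\tau}{(\tau\nu)_\tau}=\frac{2K'(z+\rho')\cosh\eta}{3z^2+4\omega z+1}
\]
increases. The inequality $\tanh a\ge a/(1+a^2/3)$ gives
$\eta_\tau\tanh\eta/(2\tau)\ge3/(1+2z)$. Therefore
\begin{align*}
\frac{\rd\log\Psi}{\rd z}&\ge\frac3{1+2z}+\frac1{1+z}-\frac{6z+4\omega}{3z^2+4\omega z+1}\\
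&=\frac{3z^3+(12\omega-6)z^2+(4\omega-1)z+4(1-\omega)}{(1+z)(1+2z)(3z^2+4\omega z+1)}>0 .
\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{above}
For $k>k_*$ the set $I(k)$ is nonempty, and all the rates are negative on it.
\end{prop}

\begin{proof}
\emph{Step 1: the remaining rates.} For $s_\am<s<s_0$ the rates $\gamma_\am$ and
$\gamma_0$ are negative. So is $\gamma_\tr$, because $\sigma\Lambda<1$.

Consider $\gamma_2^-$. At $s=-1$ we have $r+\omega=\sigma=0$. The functions $f^-,g^-$
are real and $\av{f^-g^-}>0$, so \eqref{quot} is negative. At $s=0$ the rate is the
value at $z_2$ of $p/m-z-4mz/(z-\rho)$. This function decreases on $[-\omega,\rho)$
and equals $p/m-\omega<0$ at $z=-\omega$. Hence $\gamma_2^-<0$ for $-1\le s\le0$.

For $n\ge3$ and $-1<s<0$ we have $\gamma_n^+<\gamma_n^-$. Also $(z_n-\rho)\gamma_n^-$
is the value at $z_n$ of
\[
(r-z)(z-\rho)-4\sigma mz+4sp+\tfrac23|s|\chi .
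\]
By Proposition \ref{mono}, this decreases on $z>0$ if $r+\rho-4\sigma m<0$. The latter
quantity is $\rho-\omega<0$ at $s=-1$ and is less than $-2m$ at $s=0$. So
$\gamma_3^-<0$ implies $\gamma_n^\pm<0$ for all $n\ge3$.

\emph{Step 2: a sufficient condition for $\gamma_2^+<0$.} We have
$L_-\sn=k^2\sn$ and $\sn>0$ on $(0,2K)$, so $L_-\ge k^2$ on odd functions. Applying
this to $g^-$ and using \eqref{avn}, we find that at $\tau_2$
\[
\chi\le\nu^2\Bigl(1+\frac{\rho-z}{k^2}\Bigr)-4mz .
\]
For $-1<s<0$ it follows that $(\rho-z_2)\gamma_2^+\le Q(z_2)$, where
\[
Q(z)=(r-z)(\rho-z)+4\sigma mz
+\tfrac23|s|\Bigl[6p-4mz+(z^2+2\omega z+1)\Bigl(1+\frac{\rho-z}{k^2}\Bigr)\Bigr].
\]
On $[-\omega,\rho]$ we have $0\le z+\omega\le2m<k^2$, so $Q''\ge2-\frac43|s|>0$. At
the endpoints,
\[
Q(-\omega)\le\tfrac43\omega m(1-j)\Bigl(\frac s{s_b}-1\Bigr),\qquad
Q(\rho)=4m^2y\Bigl(\frac s{s_c}-1\Bigr),
\]
where
\[
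-\frac1{s_b}=4+\frac{9j}{1-j},\qquad -\frac1{s_c}=2+\frac{4j}3+\frac{4(1+2j)}{3y}.
\]
By convexity, $\gamma_2^+<0$ whenever $\max(s_b,s_c)<s<0$.

Let $\hat s=\max(s_\am,s_b,s_c)$. We shall show that $\hat s<s_0$ and that
$\gamma_3^-<0$ at $\hat s$. Every $s$ slightly larger than $\hat s$ then lies in
$I(k)$.

\emph{Step 3: $\hat s<s_0$.} By \eqref{jform}, $s_b<s_0$ holds if $4/y>15j/(1-j)$. The
inequality $s_c<s_0$ is equivalent to
\[
\frac{8(1-j)}{3y}+\frac3{1+2j}>1+\frac{4j}3 .
\]
Both follow from $4jy<1-j$. The inequality $s_\am<s_0$ is equivalent to
\[
4(1-j)(1+2j)>jy\,(17+4j+3\theta).
\]
If $j\le\frac14$, the left side is at least $4+2j$, and by \eqref{jy} the right side
is less than $4+j$. If $j>\frac14$, then $y<\frac34$. The right side is then less than
$(1-j)(5.375+j)$, which is less than $(1-j)(4+8j)$.

\emph{Step 4: $\gamma_3^-<0$ at $\hat s$.} Since $\chi_3<6p$, we have
$\gamma_3^-<r-z_3$. Now $\xi(\tau)\le\tau^3/3+|\rho|\tau$ and $|\rho|<y/(2+y)$, while
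$\xi(\tau_3)=\pi/(2K)>d>1/(2+y)$. So it suffices to find a positive $\bar r\ge r$ with
\begin{equation}\label{test}
\sqrt{\bar r}\,\bigl(\tfrac13\bar r(2+y)+y\bigr)\le1 .
\end{equation}
At $s_\am$ and $s_b$, \eqref{jform} gives respectively
\[
r=\omega j\,\frac{3+\theta}{4-\Lambda},\qquad r=\omega j\,\frac{5+4j}{4+5j}.
\]
Both are less than $j(\frac54+\frac23y)\le\frac54j\re^{8y/15}$, so we may take
$\bar r=0.85\,\re^{-0.9y}$. The left side of \eqref{test} is then at most
$0.922\,(0.57+y)\re^{-0.45y}<0.98$. If instead $\hat s=s_c$, then $s_c\ge s_b$ forces
$y\le\frac23$. By \eqref{crude} we may take $\bar r=0.62>p/m$, and the left side of
\eqref{test} is less than $0.96$.
\end{proof}

\subsection{A bound on the gain}

\begin{prop}\label{rbound}
We have $r<\pi^2/K^2$ for $s\in\overline{I(k)}$, and at the two points excluded in
Theorem \ref{main}(c).
\end{prop}

\begin{proof}
Jensen's inequality $E\le\frac\pi2\sqrt{1-k^2/2}$ gives $\pi^2/K^2\ge4d^2/(1-k^2/2)$.
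For $k_1\le k\le k_*$ this exceeds $\frac43$. Since $r$ increases with $s$ and
$s<\frac12$, the claim follows from \eqref{rhalf}.

For $k>k_*$ we have $\pi^2/K^2>6.7d^2$ and $r<p/m<0.62$. From $\gamma_0\le0$,
$|s|<\frac14$ and $m<d$ we also get $r<p/|\rho|<0.62\,d/(1-2d)$. The first bound on
$r$ suffices for $d\ge\frac13$, and the second for $\frac18\le d\le\frac13$.

Let $d<\frac18$, and put $\kappa=\pi/(2K)<\pi/16$ and $z=z_3$. Then $|\rho|>\frac34$
and $\rho'>\omega>\frac{31}{32}$. Since $\xi_\tau\ge|\rho|$, we have
$z<\frac{16}9\kappa^2<0.07$. In the notation of Proposition \ref{mono},
$\eta\le b\tau(1+0.35z)$ and $b=4E'-2K'<\pi$. With $\eta/\sinh\eta\ge1-\eta^2/6$ this
gives $\chi_3\ge(1-3z)\chi(0^+)$. As $\chi(0^+)<\frac14$,
\[
6p-\chi_3\le|\rho|(1/\rho'-\omega)+\tfrac34z<4.2k'^2+\tfrac34z .
\]
The condition $\gamma_3^-\le0$ now yields
\[
r\le z+\tfrac43\Bigl[\tfrac12z+\tfrac16\bigl(4.2k'^2+\tfrac34z\bigr)\Bigr]
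<3.26\kappa^2+k'^2 .
\]
Finally $k'^2<d^2<0.6\kappa^2$, so $r<4\kappa^2=\pi^2/K^2$.
\end{proof}

\end{document}
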